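\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Radial weights and $A_1$ weights for the spherical maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spherical maximal function, radial weight, Fefferman--Stein inequality}

\begin{abstract}
The power weights for which the spherical maximal operator is bounded are now known, the last case having been the critical weight $|x|^{1-d}$. For $d\ge3$ and every $1<p<\infty$, we characterize all radial weights $w$ for which the operator is bounded on $L^p(w)$. For $p\ge2$ we prove a Fefferman--Stein inequality for arbitrary weights and deduce a characterization among all $A_1$ weights, which fails for $p<2$. We also prove the restricted weak type estimate for $|x|^{1-d}$ at $p=d/(d-1)$.
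\end{abstract}

\maketitle

\section{Introduction}
Write $\sigma$ for the rotation invariant probability measure on $\Sp=\Sp^{d-1}$, and put
\[ A_tf(x)=f*\sigma_t(x)=\int_{\Sp}f(x+t\omega)\,d\sigma(\omega),\qquad Mf(x)=\sup_{t>0}|A_tf(x)|. \]
By the theorems of Stein \cite{S1} ($d\ge3$) and Bourgain \cite{B2} ($d=2$), $M$ is bounded on $L^p(\R^d)$ exactly when $p>d/(d-1)$.

For such $p$, Duoandikoetxea and Vega \cite{DV} showed that $M$ is bounded on $L^p(|x|^\alpha)$ if $1-d<\alpha<(d-1)p-d$, and that only $\alpha=1-d$ could be added to this range. J.~Lee \cite{L} settled this critical case for $d=2$, and for $d\ge3$, $p\ge2$. The remaining range $d/(d-1)<p<2$ was recently obtained by Basak, Choudhary, Shen and Spector \cite{BCSS} and by Fraccaroli, Lee, Lei, Roos and Seeger \cite{FLLRS}. These papers also treat fractional operators and restricted sets of radii, respectively, for power weights. Estimates on radial functions are found in \cite{DMO}. For more general weights, there are sufficient conditions in terms of Muckenhoupt and reverse H\"older classes \cite{DV,CGG,La}. Such classes are stable under $w\mapsto w^{1+\epsilon}$, so they miss the critical weight.

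Our main theorem determines all radial weights for $M$ when $d\ge3$. The functions on which $M$ acts are not assumed to be radial.

\begin{thm}\label{main}
Let $d\ge3$, $1<p<\infty$, and let $w$ be a radial weight. Then $M$ is bounded on $L^p(w)$ if and only if the following three conditions hold.
\begin{enumerate}
\item[(A)] $w\in A_p$.
\item[(B)] For some $\epsilon>0$, $w(\lambda B)\lesssim\lambda^{(d-1)p-\epsilon}w(B)$ for all balls $B$ and all $\lambda\ge1$.
\item[(C)] $w(\{|x|<r\})\lesssim w(\{R<|x|<R+r\})$ for all $r,R>0$.
\end{enumerate}
They are also equivalent to the boundedness of $M$ from $L^p(w)$ to $L^{p,\infty}(w)$.
\end{thm}

For $w=|x|^\alpha$, condition (C) reads $\alpha\ge1-d$, and (B) reads $d+\max\{\alpha,0\}<(d-1)p$. Thus the theorem contains the power weight results for $M$ in dimensions $d\ge3$. Another example is
\begin{equation}\label{example}
w(x)=|x|^\alpha\min\{1,||x|-1|\}^b,
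\end{equation}
for which the conditions become
\[ -1<b<p-1,\qquad d+\max\{\alpha,b,0\}<(d-1)p,\qquad \alpha\ge1-d+\max\{b,0\}. \]
So a zero of the weight on a sphere changes the critical order at the origin.

In the range $p\ge2$ of \cite{L}, we can treat weights with no symmetry. For $q>1$ let
\[ \langle w\rangle_{q,B}=\Big(\frac1{|B|}\int_Bw^q\Big)^{1/q},\qquad
\mathfrak M_qw(y)=\sup_{x\in\R^d,\,r>0}\Big(\frac r{r+|x-y|}\Big)^{d-1}\langle w\rangle_{q,B(x,r)}. \]

\begin{thm}\label{FS}
Let $d\ge3$ and $2\le p<\infty$.
\begin{enumerate}
\item For every $q>1$ and every measurable $w\ge0$,
\[ \int(Mf)^pw\,dx\le C_{d,p,q}\int|f|^p\,\mathfrak M_qw\,dx. \]
\item If $w\in A_1$, then $M$ is bounded on $L^p(w)$ if and only if
\begin{equation}\label{frost}
\frac{w(B(x,r))}r\lesssim\frac{w(B(x,R))}R\qquad(x\in\R^d,\ 0<r<R).
\end{equation}
\end{enumerate}
Statement (2) is false for every $1<p<2$.
\end{thm}

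Finally, we obtain the endpoint estimate for the critical weight. By Theorem \ref{main}, it cannot be improved to weak type.

\begin{thm}\label{rwt}
Let $d\ge3$, $p=d/(d-1)$ and $w=|x|^{1-d}$. Then $w(\{M\one_E>\lambda\})\lesssim\lambda^{-p}w(E)$ for all Borel sets $E$ and all $\lambda>0$.
\end{thm}

We do not obtain a characterization in the plane, nor for nonradial weights beyond Theorem \ref{FS}. Section \ref{last} shows that (A)--(C) cease to be sufficient if either $d\ge3$ or radiality is dropped.

Theorem \ref{main} rests on an estimate for $Mf$ on a single sphere $\{|x|=r\}$. For radial $w$ with profile $w(s)$, set $v(s)=s^{d-1}w(s)$, $f_s(\theta)=f(s\theta)$, $J(r,h)=[r-h,r+h]$, and
\[ [f]_J=\Big(\frac1{v(J)}\int_J\|f_s\|_{L^p(\Sp)}^p\,v(s)\,ds\Big)^{1/p}. \]

\begin{prop}\label{key}
Let $d\ge3$, and let $w$ be a radial weight satisfying (A) and (B). There are $u>p$ and $\delta>0$ such that the following hold for all $r>0$ and $f\ge0$.
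\begin{enumerate}
\item If $0<T\le r/8$, then
\[ \Big\|\sup_{T\le t\le2T}A_tf(r\,\cdot)\Big\|_{L^p(\Sp)}\lesssim\sum_{k\ge0}2^{-\delta k}[f]_{J(r,2^{1-k}T)}. \]
\item Let $J=[2^{-k-1}r,2^{-k}r]$ with $k\ge0$, or $J=[kr,(k+1)r]$ with $k\ge1$. If $f$ vanishes outside $\{|y|\in J\}$, then
\[ \Big\|\sup_{t\ge r/8}A_tf(r\,\cdot)\Big\|_{L^u(\Sp)}\lesssim(|J|/r)^{d-1}[f]_J. \]
\end{enumerate}
\end{prop}

Let us describe the ideas. A radial $A_p$ weight can concentrate near a sphere, so we cannot afford to integrate in $r$ as one does for power weights. Instead we fix $r$, write $A_tf(r\theta)$ as an integral in $s$ of means of $f_s$ on $\Sp$, and integrate in $s$ against the dual weight. Conditions (A) and (B) say that the dual weight is a Frostman measure of just the dimension needed. The oscillation degenerates in the directions tangent to $\{|x|=r\}$, and this requires a further decomposition. The critical condition (C) is reached because $u>p$, which turns the estimates on the individual spheres into a weak type inequality.

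To sum over small radii we use the bootstrap argument of Nagel, Stein and Wainger \cite{NSW}, in the form due to Christ (see \cite{Ca}), which also appears in \cite{DV,FLLRS}. Theorem \ref{FS} is proved by a $TT^*$ argument with a positive kernel, combined with the Fefferman--Phong inequality. The use of intersections of pairs of spheres in $L^2$ goes back at least to \cite{KW}; see also \cite{HJ}.

\subsection*{Notations}
\begin{enumerate}
\item $A\lesssim B$ means $A\le CB$, where $C$ may depend on $d$, the exponents, and the constants in the hypotheses. $A\sim B$ means $A\lesssim B\lesssim A$.
\item A weight is locally integrable and positive almost everywhere, and $w(E)=\int_Ew$. The Hardy--Littlewood maximal operator is $M_{HL}$. We put $p_*=\min\{p,2\}$.
\item Functions are Borel. A bound for a supremum of positive averages need only be proved for nonnegative $C_c^\infty$ functions. It extends to lower semicontinuous functions by monotone convergence, and then to all functions by approximation from above. Suprema are linearized when we interpolate.
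\end{enumerate}

\section{Preliminaries}
From now on $d\ge3$, except in Remark \ref{plane}.

\subsection{Basic properties}
For a function $g$ on $\Sp$, let $S_\gamma g(\theta)$ be its mean over $\{\omega\in\Sp:\omega\cdot\theta=\cos\gamma\}$. The operator $S_\gamma$ is a contraction on every $L^p(\Sp)$, and $|\partial_\gamma S_\gamma g|\le S_\gamma|\nabla g|$. Given $r>0$ and $|r-t|<s<r+t$, define $\gamma\in(0,\pi)$ and $z\in(-1,1)$ by
\[ \cos\gamma(s,t)=\frac{r^2+s^2-t^2}{2rs},\qquad z(s,t)=\frac{s^2-r^2-t^2}{2rt}. \]
If $\Delta$ is the area of the triangle with sides $r,s,t$, then $2\Delta=rs\sin\gamma=rt\sqrt{1-z^2}$. Slicing the integral defining $A_t$ according to $z=\omega\cdot\theta$ gives
\begin{equation}\label{polar}
A_tf(r\theta)=c_d\int_{|r-t|}^{r+t}S_{\gamma(s,t)}f_s(\theta)\,(1-z^2)^{\frac{d-3}2}\,\frac{s\,ds}{rt}.
\end{equation}

Let $\cP_j$ be the usual smooth projections to $|\xi|\sim2^j$, and choose $\widetilde\cP_j$ of the same kind with $\cP_j\widetilde\cP_j=\cP_j$. Both $|\cP_jf|$ and $\sup_{t\sim2^n}|A_t\cP_{<-n}f|$ are $O(M_{HL}f)$. For $d/(d-1)<p<\infty$ there is $\alpha>0$ such that
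\begin{equation}\label{stein}
\Big\|\sup_{2^n\le t\le2^{n+1}}|A_t\cP_{j-n}f|\Big\|_p\lesssim2^{-\alpha j}\|f\|_p,\qquad j\ge0;
\end{equation}
see \cite[Chapter XI]{S2}. For $w\in A_p$, the square function $(\sum_j|\widetilde\cP_jf|^2)^{1/2}$ is bounded on $L^p(w)$ \cite{K}.

We also need the Fefferman--Phong inequality for Riesz potentials \cite[Theorem 1]{SW}. If $q>1$, $U\ge0$ and $r^{d-1}\langle U\rangle_{q,B(x,r)}\le1$ for all $x$ and $r$, then the Riesz potential of order $(d-1)/2$ maps $L^2(dx)$ to $L^2(U)$, with norm depending only on $d$ and $q$. By duality,
\begin{equation}\label{FP}
\iint\frac{g(x)g(x')}{|x-x'|}\,U(x)U(x')\,dx\,dx'\lesssim\int g^2U\,dx,\qquad g\ge0.
\end{equation}

\subsection{Radial weights}
We call an interval $[s_1,s_2]$ \emph{admissible} if $0<s_1<s_2\le10s_1$. Let $\varrho(s)=w(s)^{1-p'}$ and $\varrho(J)=\int_J\varrho\,ds$.

\begin{lem}\label{weights}
Let $w$ be a radial weight satisfying (A) and (B).
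\begin{enumerate}
\item We have $p>d/(d-1)$. Conditions (A) and (B) persist if $p$ is slightly decreased, or if $w$ is replaced by $w^{1+\epsilon'}$ with $\epsilon'>0$ small.
\item There is $a\in(0,1)$ such that $\beta=a(p_*-1)$ satisfies
\begin{equation}\label{beta}
1-(d-2)(p_*-1)<\beta<\tfrac12,
\end{equation}
and, for admissible $J$ and intervals $I\subset J$,
\begin{gather}
\varrho(J)^{p-1}\int_Jw\,ds\sim|J|^p,\qquad \varrho(I)\lesssim(|I|/|J|)^a\varrho(J),\label{rho}\\
v(I)\gtrsim(|I|/|J|)^{p-\beta}v(J).\label{doubling}
\end{gather}
\end{enumerate}
\end{lem}

\begin{proof}
Condition (B) can be written as
\begin{equation}\label{Bavg}
\langle w\rangle_{1,\lambda B}\lesssim\lambda^{(d-1)p-d-\epsilon}\langle w\rangle_{1,B}.
\end{equation}
Keeping $\lambda B$ fixed and shrinking $B$ to a Lebesgue point, we get $(d-1)p\ge d+\epsilon$. The rest of (1) follows from \eqref{Bavg} and three standard facts: for small $\epsilon'$ we have $w\in A_{p-\epsilon'}$, $w^{1+\epsilon'}\in A_p$, and $\langle w\rangle_{1+\epsilon',B}\sim\langle w\rangle_{1,B}$.

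Let $J$ be admissible with center $c$, and let $B_J=B(ce_1,|J|/2)$. The shell $\{|x|\in J\}$ contains $\sim(c/|J|)^{d-1}$ disjoint rotated copies of $B_J$, and it is covered by a comparable number of rotated copies of $2B_J$. Hence a radial doubling weight has comparable averages over $J$ and over $B_J$. Applied to $w$ and $w^{1-p'}$, this gives the first relation in \eqref{rho}.

It follows that $\varrho$ is doubling on subintervals of $J$. Doubling implies reverse doubling, so the second relation holds for some $a>0$. Since $B_J\subset(2|J|/|I|)B_I$, the first relation and \eqref{Bavg} show that it also holds with
\[ a=1-\frac{(d-1)p-d-\epsilon}{p-1}>\frac1{p-1}-(d-2). \]
We are free to decrease $a$. If $p\ge2$, any small $a>0$ satisfies \eqref{beta}. If $p<2$, take $a$ slightly larger than $a_0=\max\{0,\frac1{p-1}-(d-2)\}$. This is permissible because $p>d/(d-1)$ gives $a_0<1$ and $a_0(p-1)<\frac1{d-1}\le\frac12$. Finally, \eqref{doubling} follows from \eqref{rho}, as $a(p-1)\ge\beta$.
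\end{proof}

\subsection{Spherical harmonics}
We use \cite{DX} as a reference. Fix a smooth function $\chi$ that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. For an integer $L\ge1$, let $\cV_L$ multiply the spherical harmonics of degree $k$ by $\chi(k/L)$. Its kernel satisfies
\begin{equation}\label{kernel}
|K_L(\theta,\omega)|+L^{-1}|\nabla_\theta K_L(\theta,\omega)|\lesssim_N L^{d-1}(1+L|\theta-\omega|)^{-N}
\end{equation}
for every $N$ \cite[Section 2.6]{DX}. In particular, $\cV_Lg\to g$ uniformly for continuous $g$. If $Y$ is a spherical harmonic of degree $k$, then $S_\gamma Y=\Phi_k(\gamma)Y$, where the normalized Gegenbauer polynomial $\Phi_k$ is given by Laplace's integral
\[ \Phi_k(\gamma)=c_d\int_{-1}^1(\cos\gamma+iy\sin\gamma)^k(1-y^2)^{\frac{d-4}2}\,dy. \]
We include a proof of the classical asymptotics in the form we need.

\begin{lem}\label{gegen}
We have $\Phi_k(\gamma)=\sum_\pm e^{\pm ik\gamma}b_k^\pm(\gamma)$, where, for $k\sin\gamma\gtrsim1$,
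\[ |\partial_\gamma^nb_k^\pm(\gamma)|\lesssim(k\sin\gamma)^{-\frac{d-2}2}(\sin\gamma)^{-n},\qquad n=0,1,2. \]
\end{lem}

\begin{proof}
With $\xi=\cos\gamma+iy\sin\gamma$ we have $(1-y^2)\sin^2\gamma=(1-\xi e^{i\gamma})(1-\xi e^{-i\gamma})$. Deform the chord from $e^{-i\gamma}$ to $e^{i\gamma}$ into two radii of the unit disc. This gives the representation, with $b_k^-=\overline{b_k^+}$ and
\[ b_k^+(\gamma)=-ic_de^{i\gamma}(\sin\gamma)^{3-d}\int_0^1x^k(1-x)^{\frac{d-4}2}(1-xe^{2i\gamma})^{\frac{d-4}2}\,dx. \]
Now $|1-xe^{2i\gamma}|\sim1-x+\sin\gamma$ and $x^k\le e^{-k(1-x)}$. Hence the $n$th derivative of the integral is $O(k^{-\frac{d-2}2}(\sin\gamma)^{\frac{d-4}2-n})$ when $k\sin\gamma\gtrsim1$.
\end{proof}

\section{Proof of the main theorem}\label{secmain}
Here we deduce Theorem \ref{main} from Proposition \ref{key}.

\begin{proof}[Proof of necessity]
Let $M$ be of weak type $(p,p)$ with respect to a weight $w$, not necessarily radial. For $f\ge0$, $Mf$ dominates the centered Hardy--Littlewood maximal function. So $w\in A_p$ by Muckenhoupt's theorem, and in particular $w$ is doubling.

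If $f$ is the indicator of $\{R<|y-x|<R+r\}$, then $Mf=1$ on $B(x,r/2)$. Therefore
\begin{equation}\label{shell}
w(B(x,r))\lesssim w(\{y:R<|y-x|<R+r\}),\qquad x\in\R^d,\ r>0,\ R\ge0,
\end{equation}
which contains (C).

Let $B$ be a ball with center $x_0$, and put $a_k=2^{-k(d-1)p}w(2^kB)$. The set $2^{N+1}B\setminus2^NB$ has $w$-measure $\sim w(2^NB)$. For $x$ in this set and $0\le k\le N$, we have $A_{|x-x_0|}\one_{2^kB}(x)\gtrsim2^{(k-N)(d-1)}$. Testing on $\one_B$ gives $a_N\lesssim a_0$ for all $N$. Testing on $\sum_{k=0}^N2^{-k(d-1)}\one_{2^kB}$ then gives
\[ (N+1)^pa_N\lesssim\sum_{k=0}^Na_k\lesssim(N+1)a_0. \]
Thus $a_N\le a_0/2$ for some $N$ independent of $B$. Iterating, we obtain (B).
\end{proof}

\begin{proof}[Proof of sufficiency]
We have $Mf\le M^{\rm far}f+\sup_{n\in\mathbb Z}N_nf$, where
\[ M^{\rm far}f(x)=\sup_{t\ge|x|/8}|A_tf(x)|,\qquad N_nf(x)=\one_{\{|x|\ge2^{n+3}\}}\sup_{2^n\le t\le2^{n+1}}|A_tf(x)|. \]

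We begin with $M^{\rm far}$. Let $f\ge0$, $\|f\|_{L^p(w)}=1$, and $V(r)=v((0,r))$. Split $f$ according to the intervals in Proposition \ref{key}(2). For each $t$, only $O(1)$ of the intervals $[kr,(k+1)r]$ contribute to $A_tf(r\theta)$. Hence
\[ \|M^{\rm far}f(r\,\cdot)\|_{L^u(\Sp)}\lesssim\sum_{k\ge0}2^{-k(d-1)}[f]_{[2^{-k-1}r,2^{-k}r]}+\Big(\sum_{k\ge1}[f]_{[kr,(k+1)r]}^u\Big)^{1/u}. \]
Doubling and (B) give $v([2^{-k-1}r,2^{-k}r])\gtrsim2^{-k((d-1)p-\epsilon)}V(r)$, and (C) gives $v([kr,(k+1)r])\gtrsim V(r)$. So the right side is $O(V(r)^{-1/p})$. By Chebyshev's inequality on each sphere, and since $V'=v$ and $u>p$,
\[ w(\{M^{\rm far}f>\lambda\})\lesssim\int_0^\infty\min\{1,(\lambda^pV(r))^{-u/p}\}\,v(r)\,dr\lesssim\lambda^{-p}. \]
Condition (C) does not involve $p$. By Lemma \ref{weights}(1), the weak type bound therefore holds for some smaller exponent as well. Marcinkiewicz interpolation with $L^\infty$ shows that $M^{\rm far}$ is bounded on $L^p(w)$.

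We turn to $N_n$. For $h\le r/4$ and $|r-s|\le h$, \eqref{doubling} gives $v(J(r,h))\gtrsim v(J(s,h))$. By Fubini's theorem,
\[ \int_{4h}^\infty[f]_{J(r,h)}^p\,v(r)\,dr\lesssim\|f\|_{L^p(w)}^p. \]
So by Proposition \ref{key}(1), the operators $N_n$ are uniformly bounded on $L^p(w)$. By Lemma \ref{weights}(1), the same is true on $L^p(w^{1+\epsilon'})$, and this space is also preserved by the $\cP_j$. Interpolation with change of measure against \eqref{stein} yields
\begin{equation}\label{decay}
\|N_n\cP_{j-n}f\|_{L^p(w)}\lesssim2^{-\alpha'j}\|f\|_{L^p(w)},\qquad j\ge0,
\end{equation}
for some $\alpha'>0$.

Restrict $n$ to a finite set, and let $K<\infty$ be the norm of $\max_nN_n$ on $L^p(w)$. Consider the map $(g_n)\mapsto(N_n\cP_{j-n}g_n)$. By \eqref{decay}, its norm on $L^p(w;\ell^p)$ is $O(2^{-\alpha'j})$. Its norm on $L^p(w;\ell^\infty)$ is $O(K)$, because
\[ N_n\cP_{j-n}g_n\lesssim N_n\big(M_{HL}(\max_m|g_m|)\big). \]
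If $p<2$, its norm on $L^p(w;\ell^2)$ is therefore $O(2^{-\alpha'jp/2}K^{1-p/2})$. If $p\ge2$, we simply use $\ell^2\subset\ell^p$. Taking $g_n=\widetilde\cP_{j-n}f$ and using the square function estimate, we get in both cases
\[ \big\|\max_nN_n\cP_{j-n}f\big\|_{L^p(w)}\lesssim2^{-\alpha'jp_*/2}K^{1-p_*/2}\|f\|_{L^p(w)}. \]
Sum over $j\ge0$ and recall that $N_n\cP_{<-n}f\lesssim M_{HL}f$. We find $K\lesssim1+K^{1-p_*/2}$. Hence $K\lesssim1$ independently of the finite set, and the proof is complete.
\end{proof}

\section{Proof of Proposition \ref{key}}
Let $a$ and $\beta$ be as in Lemma \ref{weights}. We first prove an estimate on the unit square, and then reduce \eqref{polar} to it.

\begin{lem}\label{box}
Let $\nu$ be a probability measure on $[0,1]$ with $\nu(I)\lesssim|I|^a$ for all intervals $I$. Let $\Gamma,\eta,\zeta\in(0,1]$, and let $\gamma:[0,1]^2\to(0,\pi)$ be a smooth function with
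\begin{equation}\label{hyp}
\sin\gamma\sim\Gamma,\qquad|\partial_t\gamma|+|\partial_t^2\gamma|\lesssim\zeta\Gamma,\qquad|\partial_s\partial_t^2\gamma|\lesssim|\partial_s\partial_t\gamma|\sim\eta^2\zeta\Gamma.
\end{equation}
If $\epsilon\ge0$ is small in terms of $d,p,a$, and $u=p/(1-\epsilon)$, then
\[ \Big\|\sup_{0\le t\le1}\Big|\int S_{\gamma(s,t)}g_s\,d\nu(s)\Big|\Big\|_{L^u(\Sp)}^p\lesssim\Gamma^{-(d-1)\epsilon}\big(1+\zeta^{1-\beta}\eta^{-2\beta}\big)\int\|g_s\|_{L^p(\Sp)}^p\,d\nu(s). \]
\end{lem}

\begin{proof}
For $p>2$, apply Jensen's inequality and the case $p=2$ to $|g|^{p/2}$. So assume $p\le2$, and let $g$ be continuous. Norms of $g$ are taken with respect to $\nu\times\sigma$. Put $L_j=2^j\lceil1/\Gamma\rceil$, $\Pi_0=\cV_{L_0}$, $\Pi_j=\cV_{L_j}-\cV_{L_{j-1}}$ for $j\ge1$, and
\[ G_j=\sup_t|U_j(\cdot,t)|,\qquad U_j(\theta,t)=\int S_{\gamma(s,t)}\Pi_jg_s(\theta)\,d\nu(s). \]
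Write $\lambda=2^j\zeta$. By \eqref{kernel}, $\|\nabla\Pi_jg_s\|_1\lesssim L_j\|g_s\|_1$. The fundamental theorem of calculus in $t$ then gives
\begin{equation}\label{L1}
\|G_j\|_1\lesssim(1+\lambda)\|g\|_1.
\end{equation}
Also $\|G_0\|_\infty\lesssim\|g\|_\infty$, so $\|G_0\|_p\lesssim\|g\|_p$. For $j\ge1$ we claim that
\begin{equation}\label{L2}
\|G_j\|_2^2\lesssim(1+\lambda)\,2^{-j(d-2)}(1+\lambda\eta^2)^{-a}\|g\|_2^2.
\end{equation}

We use the inequality
\[ \sup_t|U_j|^2\le(1+\lambda)\int_0^1|U_j|^2dt+\lambda^{-1}\int_0^1|\partial_tU_j|^2dt \]
and expand $\Pi_jg_s$ in spherical harmonics. Only degrees $k\sim2^j/\Gamma$ occur. By Lemma \ref{gegen} and \eqref{hyp}, each of $\Phi_k(\gamma(s,t))$ and $\lambda^{-1}\partial_t[\Phi_k(\gamma(s,t))]$ is a sum of two terms $e^{\pm ik\gamma(s,t)}b(s,t)$ with $|b|+|\partial_tb|\lesssim2^{-j(d-2)/2}$. By orthogonality, \eqref{L2} thus follows from
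\begin{equation}\label{oned}
\int_0^1\Big|\int e^{\pm ik\gamma(s,t)}b(s,t)h(s)\,d\nu(s)\Big|^2dt\lesssim2^{-j(d-2)}(1+\lambda\eta^2)^{-a}\int|h|^2d\nu.
\end{equation}
The phase $\psi(t)=k(\gamma(s,t)-\gamma(s',t))$ satisfies $|\psi''|\lesssim|\psi'|\sim\lambda\eta^2|s-s'|$. After one integration by parts,
\[ \Big|\int_0^1e^{\pm i\psi(t)}b(s,t)\overline{b(s',t)}\,dt\Big|\lesssim2^{-j(d-2)}(1+\lambda\eta^2|s-s'|)^{-1}. \]
Since $a<1$, the integral of the last factor against $d\nu(s')$ is $O((1+\lambda\eta^2)^{-a})$. Schur's test gives \eqref{oned}.

Let $\kappa=1-(d-2)(p-1)$, so that $\kappa<\beta$ by \eqref{beta}. Interpolating \eqref{L1} and \eqref{L2}, we get
\[ \|G_j\|_p^p\lesssim(1+\lambda)\,2^{-j(1-\kappa)}(1+\lambda\eta^2)^{-\beta}\|g\|_p^p\lesssim2^{-j(\beta-\kappa)}\big(1+\zeta^{1-\beta}\eta^{-2\beta}\big)\|g\|_p^p. \]
Finally, $U_j(\cdot,t)=\cV_{2L_j}U_j(\cdot,t)$, so $G_j(\theta)\le\int|K_{2L_j}(\theta,\omega)|G_j(\omega)\,d\sigma(\omega)$. By \eqref{kernel} and Young's inequality, $\|G_j\|_u^p\lesssim(2^j/\Gamma)^{(d-1)\epsilon}\|G_j\|_p^p$. We can sum over $j$ provided $(d-1)\epsilon<\beta-\kappa$.
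\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We apply Lemma \ref{box} with $\epsilon=0$ and $u=p$ for part (1), and with a small $\epsilon>0$ for part (2). Put $\epsilon_1=(d-1)\epsilon/p$.

\emph{Step 1: Whitney squares.}
Fix $r$. The region $\Omega=\{(s,t):|r-t|<s<r+t\}$ is where the three quantities $s+t-r$, $r+s-t$, $r+t-s$ are positive. Let $m$ be the smallest of them, and put
\[ \ell=\min\{r,s,t\},\qquad D=\max\{r,s,t\},\qquad\mu=(m/\ell)^{1/2}\le1. \]
The other two quantities are comparable to $\ell$ and $D$, and $rst\sim\ell D^2$. Heron's formula gives $\Delta\sim\mu\ell D$. Hence
\begin{equation}\label{geom}
\sin\gamma\sim\frac{\mu t}D,\qquad1-z^2\sim\Big(\frac{\mu s}D\Big)^2\sim\frac{ms}{rt}.
\end{equation}
By direct computation,
\[ \partial_t\gamma=\frac t{2\Delta}=\frac1{r\sqrt{1-z^2}},\qquad\partial_s\partial_t\gamma=\frac{zs}{(1-z^2)rt}\,\partial_t\gamma. \]
Therefore
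\begin{equation}\label{deriv}
m\,\partial_t\gamma\sim\sin\gamma,\qquad m^2|\partial_s\partial_t\gamma|\sim|z|\sin\gamma.
\end{equation}
Let $s_0(t)=\sqrt{r^2+t^2}$, so that $z=(s-s_0)(s+s_0)/(2rt)$ and
\begin{equation}\label{zsize}
|z|\sim|s-s_0(t)|/\min\{r,t\}.
\end{equation}
Up to constants, $\partial_t\gamma$ and $(s-s_0)^{-1}\partial_s\partial_t\gamma$ are products of powers of $r$, $s$, $t$, $s+s_0$, $r+s+t$ and the three quantities above. Each factor is at least $m$ and has a bounded $t$-derivative. So
\begin{equation}\label{logder}
|\partial_t^2\gamma|\lesssim\frac{|\partial_t\gamma|}m,\qquad|\partial_s\partial_t^2\gamma|\lesssim\Big(\frac1m+\frac{s_0'(t)}{|s-s_0(t)|}\Big)|\partial_s\partial_t\gamma|.
\end{equation}

Decompose $\Omega$ into dyadic Whitney squares $Q=H\times I$ whose side $m_Q$ satisfies $m\lesssim m_Q\le m/10$ on $Q$. Then $H$ is admissible, and $s$, $t$, $\mu$, $D$, $1-z^2$, $\sin\gamma$ are constant on $Q$ up to bounded factors. We evaluate them at the center of $Q$ when they serve as constants, and we write $\Gamma$ for this value of $\sin\gamma$. By \eqref{polar} and \eqref{geom},
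\begin{equation}\label{sumQ}
A_tf(r\theta)\lesssim\sum_Q\one_I(t)\Big(\frac{\mu s}D\Big)^{d-1}T_Qf(\theta),\qquad T_Qf=\sup_{t\in I}\frac1{m_Q}\int_HS_{\gamma(s,t)}f_s\,ds.
\end{equation}

Suppose that $H'\times I'\subset Q$ is a rectangle on which \eqref{hyp} holds after affine rescaling to $[0,1]^2$. By \eqref{rho}, we may apply Lemma \ref{box} with $d\nu=\varrho\,ds/\varrho(H')$ and $g_s=f_s/\varrho(s)$. Since $\varrho^{1-p}=w$, this gives
\begin{equation}\label{rect}
\Big\|\sup_{t\in I'}\int_{H'}S_{\gamma}f_s\,ds\Big\|_u^p\lesssim\Gamma^{-p\epsilon_1}\big(1+\zeta^{1-\beta}\eta^{-2\beta}\big)\varrho(H')^{p-1}\int_{H'}\|f_s\|_p^p\,w\,ds.
\end{equation}

\emph{Step 2: transversal squares.}
Suppose that $|z|\ge1/2$ on $Q$. Then $|s-s_0|\gtrsim m$ by \eqref{zsize}. By \eqref{deriv} and \eqref{logder}, $Q$ itself satisfies \eqref{hyp} with $\eta=\zeta=1$. So \eqref{rect} and \eqref{rho} give
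\begin{equation}\label{trans}
\|T_Qf\|_u\lesssim\Gamma^{-\epsilon_1}[f]_H.
\end{equation}

\emph{Step 3: tangential squares.}
Suppose that $|z|<1/2$ somewhere on $Q$. By \eqref{geom}, $\mu\sim1$ and $s\sim D$. Thus $m_Q\sim\min\{r,t\}$, and $|z|\sim|s-s_0(t)|/m_Q$ on $Q$. Also $s_0'\sim\tau$ on $I$, where $\tau\in(0,1]$ is the value of $t/D$. For dyadic $\eta\le1$, set
\[ Q_\eta=\{(s,t)\in Q:\eta/2<|z|\le\eta\},\qquad\bar\eta=\max\{\eta,\tau\},\qquad\zeta=\eta/\bar\eta. \]
For each $t$, these sets cover all but at most one value of $s\in H$.

Cut $Q$ into a grid of rectangles $H'\times I'$ with $|H'|\sim c\eta m_Q$ and $|I'|\sim c\zeta m_Q$, and keep those that meet $Q_\eta$. Since $\tau\zeta\le\eta$, the function $s-s_0(t)$ varies by $O(c\eta m_Q)$ on each rectangle. For a small fixed $c$, we therefore have $|z|\sim\eta$ on the rectangles that we keep. By \eqref{deriv} and \eqref{logder}, they satisfy \eqref{hyp} with the present $\eta$ and $\zeta$.

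The intervals $I'$ of these rectangles have bounded overlap. So do the intervals $H'$. Indeed, if $\zeta=1$ there are only $O(1)$ rectangles. If $\zeta<1$, then for fixed $s$ the condition $|s-s_0(t)|\lesssim\eta m_Q$ confines $t$ to an interval of length $O(\eta m_Q/\tau)=O(\zeta m_Q)$. Moreover, all the $H'$ lie in one interval $J_\eta\subset H$ of length $\sim\bar\eta m_Q$. By \eqref{rho},
\[ \varrho(H')^{p-1}\lesssim\zeta^\beta\varrho(J_\eta)^{p-1}\sim\zeta^\beta(\bar\eta m_Q)^p\Big(\int_{J_\eta}w\,ds\Big)^{-1}. \]
Since $\eta=\zeta\bar\eta$ and $0<\beta<1/2$, we have
\[ \bar\eta^{\,p}\zeta^\beta\big(1+\zeta^{1-\beta}\eta^{-2\beta}\big)=\bar\eta^{\,p}\zeta^\beta+\bar\eta^{\,p-2\beta}\zeta^{1-2\beta}\le2\eta^{\delta p},\qquad\delta=\frac{\min\{\beta,1-2\beta\}}p. \]
Bound the maximum over the rectangles by the $\ell^u$ sum, and use \eqref{rect} and $\ell^p\subset\ell^u$. Summing over those $\eta$ for which $Q_\eta\ne\emptyset$, we obtain
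\begin{equation}\label{tang}
\|T_Qf\|_u\lesssim\Gamma^{-\epsilon_1}\sum_\eta\eta^\delta[f]_{J_\eta}.
\end{equation}

\emph{Step 4: summation.}
In part (1), put $J=J(r,2T)$. We may assume that $f$ vanishes outside $\{|y|\in J\}$, as in part (2). Only the squares that meet $J\times[T,2T]$ in part (1), or $J\times[r/8,\infty)$ in part (2), matter. For these squares $\ell\sim|J|$, and $H$ lies in the concentric double of $J$, which is admissible.

Let $\mathcal F$ be a family of such squares for which $\|T_Qf\|_u\lesssim\mu^{-\epsilon_1}[f]_H$. The squares of a given side $h$ have $\mu^2\sim h/|J|$. They lie within $O(h)$ of three lines of slope $\pm1$, so their projections $H$ and $I$ have bounded overlap. Using \eqref{doubling}, and summing over dyadic $h\lesssim|J|$, we get
\begin{equation}\label{family}
\begin{aligned}
\Big\|\sup_t\sum_{Q\in\mathcal F}\one_I(t)\mu^{d-1}T_Qf\Big\|_u
&\lesssim\sum_h\Big(\frac h{|J|}\Big)^{\frac{d-1-\epsilon_1}2}\Big(\sum_{Q\in\mathcal F,\,m_Q=h}[f]_H^p\Big)^{1/p}\\
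&\lesssim\sum_h\Big(\frac h{|J|}\Big)^{\frac{d-3-\epsilon_1}2+\frac\beta p}[f]_J\lesssim[f]_J,
\end{aligned}
\end{equation}
provided $\epsilon_1<2\beta/p$.

In part (2) we have $t\sim D$, so $\Gamma\sim\mu$ and $\tau\sim1$. Then $|J_\eta|\sim|H|$, and \eqref{tang} implies \eqref{trans}. We may thus take all the relevant squares as $\mathcal F$. Since $s/D\lesssim|J|/r$, part (2) follows from \eqref{sumQ} and \eqref{family}.

In part (1), \eqref{family} bounds the contribution of the transversal squares by $[f]_{J(r,2T)}$. The tangential squares have side $\sim T$, so there are $O(1)$ of them. On these, $\tau\sim T/r$ and $0\le s_0(t)-r\lesssim\tau T$. Hence $J_\eta$ has length $\sim\bar\eta T$ and lies within $O(\bar\eta T)$ of $r$. By \eqref{doubling} and the support assumption, $[f]_{J_\eta}\lesssim[f]_{J(r,2^{1-k}T)}$ for some $k\ge0$ with $2^{-k}\sim\bar\eta$. Since $\eta\le\bar\eta$, the sum of $\eta^\delta$ over the $\eta$ corresponding to a given $k$ is $O(2^{-\delta k})$. Now \eqref{tang} gives part (1).
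\end{proof}

\section{Proof of Theorem \ref{FS}}
Since $\mathfrak M_q$ increases with $q$, we may assume that $q\le d/(d-1)$. By monotone convergence, we may also assume that $w$ is bounded with compact support. Define
\[ W(x,t)=\sup\{(r/t)^{d-1}\langle w\rangle_{q,B(x',r)}:B(x',r)\subset B(x,20t)\}. \]
Then $W(x,t)\lesssim\mathfrak M_qw(y)$ whenever $|y-x|=t$. Let $t(x)$ be a measurable function with finitely many positive values, and let $\mathcal Tf(x)=A_{t(x)}f(x)$. It suffices to bound $\mathcal T$ independently of the choice of $t(\cdot)$.

\begin{lem}\label{TT}
If $W(x,t(x))\le1$ for all $x$ in a measurable set $X$, then $\int_X|\mathcal Tf|^2w\lesssim\int|f|^2$.
\end{lem}

\begin{proof}
Let $d\omega=\one_Xw\,dx$. The operator $\mathcal T:L^2(dx)\to L^2(\omega)$ is bounded a priori. For $g\ge0$,
\begin{equation}\label{TTstar}
\|\mathcal T^*g\|_2^2=\iint(\sigma_{t(x)}*\sigma_{t(x')})(x-x')\,g(x)g(x')\,d\omega(x)\,d\omega(x').
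\end{equation}
Applying \eqref{polar} to radial functions, we see that $\sigma_t*\sigma_{t'}$ has density $c\,\Delta^{d-3}(tt'|y|)^{2-d}$, where $\Delta$ is the area of the triangle with sides $t,t',|y|$. The density vanishes if there is no such triangle. As $2\Delta\le t|y|$, we get
\[ \sigma_t*\sigma_{t'}(y)\lesssim t^{-1}(t')^{2-d}|y|^{-1}\one_{\{||y|-t'|\le t\}},\qquad t\le t'. \]
Let $b_t$ be the normalized indicator of $B(0,2t)$. If $4t\le t'$, the right side is $O(b_t*\sigma_{t'}(y))$. This is because, when $||y|-t'|\le t$, the ball $B(y,2t)$ contains a cap of radius $t$ of the sphere of radius $t'$. If $t\le t'<4t$, the right side is $O(t^{1-d}|y|^{-1}\one_{\{|y|\le5t\}})$.

By symmetry, we may restrict \eqref{TTstar} to $t(x)\le t(x')$. With $\mathcal Hf(x)=b_{t(x)}*f(x)$, we obtain
\begin{equation}\label{self}
\|\mathcal T^*g\|_2^2\lesssim\langle\mathcal H^*g,\mathcal T^*g\rangle+\sum_{k\in\mathbb Z}\ \iint\limits_{\substack{x,x'\in X_k\\|x-x'|\le10\cdot2^k}}\frac{g(x)g(x')}{2^{k(d-1)}|x-x'|}\,d\omega(x)\,d\omega(x'),
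\end{equation}
where $X_k=\{x\in X:2^k\le t(x)<2^{k+3}\}$.

For $x\in X$ we have $w(B(x,10t(x)))\lesssim t(x)^d$. By the Vitali covering lemma, $\mathcal H$ maps $L^1(dx)$ to $L^{1,\infty}(\omega)$. Interpolation with $L^\infty$ and duality give $\|\mathcal H^*g\|_2\lesssim\|g\|_{L^2(\omega)}$.

For fixed $k$, choose a maximal $2^k$-separated set $\{x_i\}\subset X_k$. The balls $B_i=B(x_i,11\cdot2^k)$ have bounded overlap, and each pair $(x,x')$ in the $k$th integral lies in some $B_i\times B_i$. For every ball $B$ of radius $r$,
\[ \langle w\one_{B_i}\rangle_{q,B}\lesssim(2^k/r)^{d-1}. \]
For $r\le2^k$ this follows from $W(x_i,t(x_i))\le1$. For $r>2^k$ the left side is $O((2^k/r)^{d/q})$, and $d/q\ge d-1$. So \eqref{FP} applies to a constant multiple of $2^{-k(d-1)}w\one_{B_i}$. It bounds the $k$th integral by $C\int_{X_k}g^2d\omega$.

The sets $X_k$ have bounded overlap. Thus \eqref{self} gives
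\[ \|\mathcal T^*g\|_2^2\lesssim\|g\|_{L^2(\omega)}\|\mathcal T^*g\|_2+\|g\|_{L^2(\omega)}^2, \]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FS}]
The sets $X^n=\{x:2^{n-1}<W(x,t(x))\le2^n\}$, $n\in\mathbb Z$, cover $w$-almost every point. On $X^n$, $\mathcal Tf$ depends only on the values of $f$ in $E_n=\{\mathfrak M_qw\ge c2^n\}$. By Jensen's inequality, $|\mathcal Tf|^p\le(\mathcal T|f|^{p/2})^2$. Applying Lemma \ref{TT} to $2^{-n}w$, we get
\[ \int|\mathcal Tf|^pw\lesssim\sum_n2^n\int_{E_n}|f|^p\lesssim\int|f|^p\,\mathfrak M_qw. \]
This proves (1).

Let $w\in A_1$ satisfy \eqref{frost}, and choose $q>1$ such that $\langle w\rangle_{q,B}\lesssim\langle w\rangle_{1,B}$ for all balls. With $R=r+|x-y|$,
\[ (r/R)^{d-1}\langle w\rangle_{q,B(x,r)}\lesssim R^{1-d}\,\frac{w(B(x,r))}r\lesssim\frac{w(B(x,R))}{R^d}\lesssim M_{HL}w(y). \]
So $\mathfrak M_qw\lesssim w$ almost everywhere, and $M$ is bounded on $L^p(w)$ by (1). Conversely, \eqref{frost} follows by summing \eqref{shell} over $\lfloor R/r\rfloor$ disjoint shells in $B(x,R)$.

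Now let $1<p<2$. Write $x=(x',x_d)$, and take $w=|x'|^{-\alpha}$ with $d-3+p<\alpha<d-1$. Then $w\in A_1$, and \eqref{frost} holds because $w(B(x,r))\sim r^d(r+|x'|)^{-\alpha}$. Let $f$ be the indicator of $\{||y'|-1|<h,\ |y_d|<h\}$ with $h$ small, so that $\|f\|_{L^p(w)}^p\sim h^2$. The choice $t=(1+x_d^2)^{1/2}$ shows that $Mf\gtrsim h$ on $\{|x'|<h/2,\ |x_d|<1\}$. Hence $\|Mf\|_{L^p(w)}^p\gtrsim h^{p+d-1-\alpha}$, which is not $O(h^2)$ as $h\to0$.
\end{proof}

\section{Proof of Theorem \ref{rwt} and examples}\label{last}
The proof combines Bourgain's argument in \cite{B1} with a localized $L^2$ estimate, versions of which appear in \cite{BCSS,FLLRS}. We also use the result of \cite{B1}: for $d\ge3$, $|\{M\one_E>\lambda\}|\lesssim\lambda^{-d/(d-1)}|E|$.

\begin{proof}[Proof of Theorem \ref{rwt}]
We may assume that $\lambda<1$. We first show that, for $0<h\le1$,
\begin{equation}\label{local}
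\Big|\Big\{|x|\le h:\sup_{1\le t\le2}A_t\one_E(x)>\lambda\Big\}\Big|\lesssim h\lambda^{-d}|E|^{d-1}.
\end{equation}
This is trivial if $h\le C_1|E|/\lambda$, so assume the opposite, with $C_1$ large. We may take $E$ open and replace $\one_E$ by a function $f\in C_c$ with $0\le f\le\one_E$.

Choose $\phi\in C_c^\infty(B(0,1))$ with $\widehat\phi(\xi)=1+O(|\xi|^d)$. Put $\phi_j=2^{jd}\phi(2^j\cdot)$ and $\psi_j=\phi_j-\phi_{j-1}$. For $j\ge0$ and $1\le t\le2$, we have $|A_t(\phi_j*f)|\le C2^j|E|$. Let $j_0$ be the largest integer with $C2^{j_0}|E|\le\lambda/2$. Then $2^{j_0}\ge1/h$ if $C_1$ is large enough.

Let $j>j_0$. The multiplier of $f\mapsto A_t(\psi_j*f)$ is $O(2^{-j(d-1)/2})$, and its $t$-derivative is $O(2^j2^{-j(d-1)/2})$. So for an interval $I\subset[1,2]$ of length $\sim h$,
\[ \Big\|\sup_{t\in I}|A_t(\psi_j*f)|\Big\|_2^2\lesssim h\,2^{-j(d-2)}\|f\|_2^2. \]
On $\{|x|\le h\}$, this supremum depends only on $f$ in $\{y:\operatorname{dist}(|y|,I)\le3h\}$. As $I$ runs over a partition of $[1,2]$, these shells have bounded overlap. Hence the same bound holds in $L^2(B(0,h))$ with $I=[1,2]$. Summing over $j>j_0$ and using Chebyshev's inequality, we bound the left side of \eqref{local} by $C\lambda^{-2}h\,2^{-j_0(d-2)}|E|\sim h\lambda^{-d}|E|^{d-1}$.

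Now let $r$ be dyadic, and consider the points with $r/2\le|x|<r$. The radii $t\le2r$ involve only $E\cap B(0,3r)$. By the unweighted estimate, their total contribution to $w(\{M\one_E>\lambda\})$ is at most
\[ C\lambda^{-p}\sum_rr^{1-d}|E\cap B(0,3r)|\lesssim\lambda^{-p}w(E). \]
For dyadic $T\ge2r$, the radii $t\in[T,2T]$ involve only $E_T=E\cap\{T/2\le|y|\le3T\}$. Rescaling \eqref{local} shows that they contribute a set of Lebesgue measure $O(r\lambda^{-d}w(E_T)^{d-1})$. Summing over $T$ gives $O(r\lambda^{-d}w(E)^{d-1})$. Since the whole annulus has $w$-measure $\sim r$, the total contribution of the radii $t\ge2r$ is at most
\[ C\sum_r\min\{r,\ r^{2-d}\lambda^{-d}w(E)^{d-1}\}\lesssim\lambda^{-p}w(E).\qedhere \]
\end{proof}

\begin{rmk}
Radiality cannot be dropped from Theorem \ref{main}. For $d/(d-1)<p<2$, the weight $|x'|^{-\alpha}$ used at the end of the proof of Theorem \ref{FS} satisfies (A), (B), and even \eqref{shell} for every center. Yet $M$ is unbounded on $L^p(|x'|^{-\alpha})$.
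\end{rmk}

\begin{rmk}\label{plane}
For $d=2$, the proof of necessity in Section \ref{secmain} still applies, but (A)--(C) are not sufficient for any $p>2$. Take the weight \eqref{example} with $p/2-1<b<p-2$ and $\alpha=b-1$. It satisfies (A)--(C). If $f$ is the indicator of $\{||y|-1|<h\}$, then $\|f\|_{L^p(w)}^p\sim h^{1+b}$, while circles tangent to the unit circle give $Mf\gtrsim h^{1/2}$ on $\{2<|x|<3\}$. Since $p/2<1+b$, $M$ is unbounded on $L^p(w)$.
\end{rmk}

\end{document}
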